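\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\curv}{H}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sharp volumetric density estimates]{Sharp volumetric density estimates for nonlocal mean curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we determine the best constant in the volumetric density estimate of Kwaśnicki and Thompson. For viscosity subsolutions of the $s$-minimal surface equation in $\R^d$, $d\ge2$, it equals $(1-s)2^{-d/s}$ up to dimensional factors, throughout the range $0<s<1$. We also find the sharp dependence on the right-hand side of the equation. Our method gives an explicit bound for rough kernels with no pointwise lower bound. Among kernels comparable to a radially non-increasing one, we characterise those which admit a density estimate. Finally, using a recent regularity theorem of Wang and Wang, we show that the estimate holds for every stationary set of the $s$-perimeter, with no assumption on its boundary.
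\end{abstract}

\maketitle

\section{Introduction}

Two sheets of a classical minimal surface can lie arbitrarily close together, because the area functional does not couple them. For the nonlocal minimal surfaces of Caffarelli, Roquejoffre, and Savin \cite{CRS} the situation is different: every part of the surface interacts with every other part, and this prevents the enclosed set from being too thin. The subject of this article is how thin it can be.

For an even kernel $K\ge0$ and a Borel set $E\subset\R^d$, we write $\tilde\chi_E=1-2\chi_E$ and
\[
 \Per_K(E)=\int_E\int_{\R^d\setminus E}K(x-y)\,dy\,dx,\qquad
 \curv_{K,E}(x)=\lim_{\eta\to0^+}\int_{|z|>\eta}\tilde\chi_E(x+z)K(z)\,dz
\]
for the nonlocal perimeter of $E$ and its nonlocal mean curvature at $x\in\partial E$. The model kernel is $K(z)=|z|^{-d-s}$ with $s\in(0,1)$. In that case we speak of the $s$-perimeter and write $\curv_{s,E}$, and solutions of $\curv_{s,E}=0$ are called $s$-minimal surfaces. Balls are open, and $d\ge2$ unless stated otherwise.

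\subsection{Density estimates}

Given a set $E$ with $0\in\partial E$, we are interested in the volumetric estimate
\begin{equation}\tag{V}\label{V}
 |E\cap B_R|\ge\delta|B_R|
\end{equation}
and in the surface estimate from below
\begin{equation}\tag{SB}\label{SB}
 \mathcal H^{d-1}(\partial E\cap B_R)\ge cR^{d-1},
\end{equation}
with constants independent of $E$ and $R$.

\subsubsection{Classical minimal surfaces}
Perimeter minimisers satisfy both inequalities. For stationary sets, \eqref{SB} survives thanks to the monotonicity formula, while a thin slab violates \eqref{V}; see \cite[Chapters 16 and 17]{Mag}.

\subsubsection{Nonlocal minimal surfaces}
Minimisers of the $s$-perimeter satisfy \eqref{V} by \cite[Theorem 4.1]{CRS}, and Caffarelli and Valdinoci \cite{CV} showed that the constant is uniform as $s\to1$. Without minimality, Thompson \cite{Tho} derived the surface estimate from the monotonicity formula, again uniformly as $s\to1$. Cozzi and Thompson \cite{CT} obtained \eqref{V} under an upper bound for the perimeter, and also at small scales near a point touched by a ball.

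The closest work to ours is that of Kwaśnicki and Thompson \cite{KT}. They proved \eqref{V} for all viscosity subsolutions with $|\partial E|=0$. Their kernels are even and comparable to a radial profile $k$ with integrable tail which, for some $\bar r,L>0$ and $-d-1<a<b<-d$, satisfies
\begin{equation}\label{eq:KT}
 L^{-1}\Bigl(\frac{r_2}{r_1}\Bigr)^a\le\frac{k(r_2)}{k(r_1)}\le L\Bigl(\frac{r_2}{r_1}\Bigr)^b\qquad\text{for }0<r_1<r_2\le\bar r.
\end{equation}
The dependence of $\delta$ on $s$ is not specified in \cite{KT}. The argument there uses the equation at one point, which leads to a constant of order $(1-s)^d$ as $s\to1$. Some degeneration is unavoidable, since Dávila, del Pino, and Wei \cite{DPW} constructed $s$-minimal surfaces in $\R^3$ asymptotic to cones of slope of order $\sqrt{1-s}$.

The following special case of our results identifies the best constant for subsolutions.

\begin{theorem}\label{thm:simple}
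Let $s\in(0,1)$, and let $E\subset\R^d$ be an open set with $C^2$ boundary such that $0\in\partial E$ and $\curv_{s,E}\le0$ on $\partial E$. Then
\[
 |E\cap B_R|\ge c\,(1-s)\,2^{-d/s}\,|B_R|\qquad\text{for all }R>0.
\]
For every $s\in(0,1)$, some such set satisfies $|E\cap B_1|\le C(1-s)2^{-d/s}|B_1|$. The constants $c,C>0$ depend only on $d$.
\end{theorem}

\subsection{Main results}

Let $k:(0,+\infty)\to[0,+\infty)$ be non-increasing and not identically zero, and let $K$ be a Borel function such that
\begin{equation}\label{eq:K1}
 0\le K(z)=K(-z)\le k(|z|),\qquad\int_{\R^d}\min\{1,|z|\}\,k(|z|)\,dz<+\infty.
\end{equation}
In place of a pointwise lower bound we assume that, for some $\lambda\in(0,1]$,
\begin{equation}\label{eq:K2}
 \bigl|\{z\in B_r: K(z)\ge\lambda k(r)\}\bigr|\ge\lambda|B_r|\qquad\text{for all }r>0.
\end{equation}
This holds if $K(z)\ge\lambda k(|z|)$, but it also allows $K$ to vanish outside a double cone. We set
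\[
 T(r)=\int_{|z|>r}k(|z|)\,dz,\qquad
 h(r)=\int_{\R^d}\min\Bigl\{1,\frac{|z|}r\Bigr\}k(|z|)\,dz=\frac1r\int_0^rT(t)\,dt.
\]
Note that $T\le h$, that $h$ is positive and non-increasing, and that $rh(r)$ is non-decreasing. Roughly, $T(r)$ is the curvature of a slab of width $r$, and $h(r)$ is that of a ball of radius $r$. Our only scaling assumption is that, for some $\theta\in(0,1)$,
\begin{equation}\label{eq:K3}
 T(\theta r)\ge2T(r)\qquad\text{for }0<r\le R.
\end{equation}
The size of the density is governed by the quantity
\[
 \delta_k(R)=\inf_{0<r\le R}\Bigl(\frac{T(r)}{h(r)}+\frac rR\Bigr)\in[0,2].
\]
If $k(r)=r^{-d-s}$, then $T=(1-s)h$, and so $\delta_k(R)=1-s$.

We use the same notion of subsolution as \cite{KT}.

\begin{defn}[Viscosity subsolutions]
Let $E$ be a Borel set, $\Omega$ an open set, and $C_0\in\R$. The inequality $\curv_{K,E}\le C_0$ holds in $\Omega$ \emph{in the viscosity sense} if it holds at each point of $\partial E\cap\Omega$ which lies on the boundary of a ball disjoint from $E$.
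\end{defn}

This condition is empty for dense sets, so in general it can only control the closure of $E$. When $|\partial E|=0$, the closure may be dropped in the statements below.

\begin{theorem}\label{thm:general}
Let $d\ge1$, $M\ge0$, $R>0$, and assume \eqref{eq:K1}--\eqref{eq:K3}. Let $E$ be a Borel set with $0\in\partial E$. If $\curv_{K,E}\le Mh(R)$ in $B_R$ in the viscosity sense, then
\[
 |\overline E\cap B_R|\ge c\,\delta_k(R)\,|B_R|.
\]
The constant $c>0$ depends only on $d$, $\lambda$, $\theta$, and $M$.
\end{theorem}

This contains \cite[Theorem 1.2]{KT}; see Remark~\ref{rem:KT}. For $k(r)=r^{-d-s}$ and $s\ge\frac12$, it gives the density $c(d,\lambda,M)(1-s)$. This order is optimal for each kernel comparable to $k$; see Remark~\ref{rem:sharp}. For the model kernel we obtain the optimal dependence on all parameters except the dimension. Below, $\curv_{s,B_R}$ is the constant $s$-mean curvature of $B_R$.

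\begin{theorem}\label{thm:sharp}
There are $c,C>0$, depending only on $d$, such that the following holds for all $s\in(0,1)$, $M\ge0$, and $R>0$.
\begin{enumerate}
\item[(a)] If $E$ is a Borel set, $0\in\partial E$, and $\curv_{s,E}\le M\curv_{s,B_R}$ in $B_R$ in the viscosity sense, then
\[
 |\overline E\cap B_R|\ge c\,(1-s)(M+2)^{-d/s}\,|B_R|.
\]
\item[(b)] There is an open set $E$ with smooth boundary such that $0\in\partial E$, $\curv_{s,E}\le M\curv_{s,B_R}$ on all of $\partial E$, and
\[
 |E\cap B_R|\le C\,(1-s)(M+2)^{-d/s}\,|B_R|.
\]
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:simple} is the case $M=0$. The proof of Theorem~\ref{thm:general} also yields \eqref{SB}, and here the factor $\delta_k(R)$ is absent. Thus the uniformity as $s\to1$ found in \cite{Tho} persists for rough kernels, where no monotonicity formula is known.

\begin{corollary}\label{cor:surface}
If both $E$ and $\R^d\setminus E$ satisfy the assumptions of Theorem~\ref{thm:general}, then $\mathcal H^{d-1}(\partial E\cap B_R)\ge cR^{d-1}$. The constant $c>0$ depends only on $d$, $\lambda$, $\theta$, and $M$.
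\end{corollary}

Next, we ask which kernels admit a density estimate at all. Let $\delta^*(R)$ be the infimum of $|E\cap B_R|/|B_R|$ over all Borel sets with $0\in\partial E$, $|\partial E|=0$, and $\curv_{K,E}\le0$ in $\R^d$ in the viscosity sense.

\begin{theorem}\label{thm:converse}
Assume \eqref{eq:K1} and $K(z)\ge\lambda k(|z|)$ for all $z\ne0$.
\begin{enumerate}
\item[(a)] For every $R>0$ we have $\delta^*(R)\le C\delta_k(R)^{1/2}$, where $C$ depends only on $d$ and $\lambda$.
\item[(b)] We have $\liminf_{R\to0^+}\delta^*(R)>0$ if and only if $k$ satisfies \eqref{eq:KT} for some $\bar r,L>0$ and $-d-1<a<b<-d$.
\end{enumerate}
\end{theorem}

So the sufficient condition of \cite{KT} is also necessary. For instance, if $k(r)=r^{-d-1}|\log r|^{-2}$ near zero, then $\delta_k(R)=0$, and \eqref{V} fails at every scale.

Our last result concerns variational solutions. A set $E$ is \emph{stationary} in $\Omega$ if its $s$-perimeter is locally finite in $\Omega$ and has zero first variation along the flow of every $X\in C_c^1(\Omega;\R^d)$; see \cite{MSW} and \cite[Definition 1.1]{WW}. As usual, such a set is modified on a null set so that $x\in\partial E$ exactly when $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$.

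\begin{theorem}\label{thm:stationary}
Let $s\in(0,1)$, let $E$ be stationary in $B_R$, and let $0\in\partial E$. Then
\[
 \min\{|E\cap B_R|,\,|B_R\setminus E|\}\ge c\,(1-s)\,2^{-d/s}\,|B_R|.
\]
The constant $c>0$ depends only on $d$.
\end{theorem}

No bound on the energy and no regularity of $\partial E$ are assumed. This theorem, unlike the others, relies on the blow-up analysis of Millot, Sire, and Wang \cite{MSW} and on the recent preprint of Wang and Wang \cite{WW}.

For $s\le\frac12$, Theorem~\ref{thm:stationary} is optimal up to a dimensional factor, by Remark~\ref{rem:sharp}. As $s\to1$, our extremal examples are subsolutions but not solutions. We do not determine the best constant for solutions in that limit: for $d\ge3$ it lies between $c(1-s)$ and the bound $C\sqrt{1-s}$ coming from \cite{DPW}.

The main idea in the proof of Theorem~\ref{thm:general} is to use the equation at many points at once. We move each point of a ball disjoint from $E$ in a fixed direction until it meets $E$, and we integrate the equation over the points of impact. After symmetrisation, the singular part of the kernel has a favourable sign. This cancellation is the one behind the nonlocal calibrations of Cabré \cite{Cab} and Pagliari \cite{Pag}; here we apply it to the travel time. The resulting inequality shows first that $E$ casts a large shadow, and then that $E$ is thick behind the points of impact.

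\subsection{Organisation of paper}
Section~\ref{sec:prelim} collects estimates for the curvature and the perimeter. Theorem~\ref{thm:general} and Corollary~\ref{cor:surface} are proved in Section~\ref{sec:general}. Sections~\ref{sec:sharp}, \ref{sec:converse}, and~\ref{sec:stationary} contain the proofs of Theorems~\ref{thm:sharp}, \ref{thm:converse}, and~\ref{thm:stationary}, respectively.

\section{Preliminaries on curvature and perimeter for general kernels}\label{sec:prelim}

The first lemma is a variant of \cite[Lemmas 2.1 and 2.3]{KT}, with constants that do not depend on $k$.

\begin{lemma}\label{lem:touch}
Assume \eqref{eq:K1}. Let $B$ be a ball of radius $r$, let $\xi\in\partial B$, and let $\eta>0$. The following hold with $c,C>0$ depending only on $d$.
\begin{enumerate}
\item[(a)] We have $0\le\curv_{K,B}(\xi)\le Ch(r)$ and
\[
 \curv_{K,B}(\xi)\le\int_{|z|>\eta}K(z)\,dz+\frac Cr\int_{B_\eta}|z|\,k(|z|)\,dz.
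\]
If $K\ge\lambda k(|\cdot|)$, then $\curv_{K,B}(\xi)\ge c\lambda h(r)$.
\item[(b)] If $E\cap B=\varnothing$ and $\xi\in\partial E$, then $\curv_{K,E}(\xi)$ exists in $(-\infty,+\infty]$, and
\[
 \int_{|z|>\eta}\tilde\chi_E(\xi+z)K(z)\,dz\le\curv_{K,E}(\xi)+\frac Cr\int_{B_\eta}|z|\,k(|z|)\,dz.
\]
\end{enumerate}
Apart from the last claim in \textup{(a)}, this is also true for $d=1$.
\end{lemma}

\begin{proof}
Write $B=B_r(\xi+r\nu)$ with $|\nu|=1$, and let
\[
 N=\R^d\setminus\bigl(B_r(r\nu)\cup B_r(-r\nu)\bigr)=\{z:2r|z\cdot\nu|\le|z|^2\}.
\]
The proportion of $\partial B_t$ which lies in $N$ is at most $C\min\{1,t/r\}$, and for $d\ge2$ it is at least $c\min\{1,t/r\}$. Since $K$ is even, we may replace $\tilde\chi_E(\xi+z)$ in the truncated integrals by
\[
 g_E(z)=\tfrac12\bigl(\tilde\chi_E(\xi+z)+\tilde\chi_E(\xi-z)\bigr).
\]
We have $g_B=\chi_N$, so $\curv_{K,B}(\xi)=\int_NK$, and (a) follows by integration in polar coordinates. If $E\cap B=\varnothing$, then $g_E\ge-\chi_N$. Hence the negative part of $g_EK$ is integrable, $\curv_{K,E}(\xi)=\int g_EK$, and $\int_{B_\eta}g_EK\ge-\int_{N\cap B_\eta}K$. This gives (b).
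\end{proof}

If $E$ is a viscosity subsolution, then so is $\overline E$. Indeed, $\partial\overline E\subset\partial E$, every ball disjoint from $\overline E$ is disjoint from $E$, and $\tilde\chi_{\overline E}\le\tilde\chi_E$. It is therefore enough to prove our lower bounds for closed sets containing the origin.

We next decompose the kernel into layers. Assume \eqref{eq:K1}--\eqref{eq:K2}. For $u>0$, the set $\{z:k(|z|)>u\}$ coincides up to a null set with a ball $B_{r_u}$, where $0\le r_u<+\infty$. Let
\[
 G_u=\{z\in B_{r_u}:K(z)>\lambda u\}.
\]
These sets are symmetric, and
\begin{equation}\label{eq:layers}
 |G_u|\ge\lambda|B_{r_u}|,\qquad\lambda\int_0^\infty\chi_{G_u}\,du\le K.
\end{equation}
The first inequality follows from \eqref{eq:K2} by letting $r$ increase to $r_u$. The second holds because $z\in G_u$ implies $u<K(z)/\lambda$. Moreover, $k(|\cdot|)=\int_0^\infty\chi_{B_{r_u}}du$ almost everywhere, and the mean value of $|z|$ over $B_1$ is at least $\frac12$. Thus
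\begin{equation}\label{eq:Th}
 T(r)\le\int_{\{r_u\ge r\}}|B_{r_u}|\,du,\qquad
 h(r)\le\int_0^\infty|B_{r_u}|\min\Bigl\{1,\frac{r_u}r\Bigr\}\,du\le2h(r).
\end{equation}

The following isoperimetric inequality is proved by a translation argument in the spirit of Coulhon and Saloff-Coste \cite{CSC}.

\begin{lemma}\label{lem:iso}
Assume \eqref{eq:K1}--\eqref{eq:K2}. If $|A|=r^d$ with $0<r<+\infty$, then $\Per_K(A)\ge c\,r^dh(r)$. The constant $c>0$ depends only on $d$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $\phi(z)=|A\setminus(A+z)|$, so that $\Per_K(A)=\int\phi K$. Since $|A|-\phi$ is non-negative and has integral $|A|^2$, we have $|\{\phi\le|A|/2\}|\le2|A|$. Also $\phi(nz)\le n\phi(z)$ for every integer $n\ge1$, and therefore
\[
 \bigl|\{\phi\le|A|/(2n)\}\bigr|\le2r^dn^{-d}.
\]
Given $u$ with $r_u>0$, take the least $n\ge1$ with $2r^dn^{-d}\le\frac\lambda2|B_{r_u}|$. Then $n\le1+Cr/r_u$, and by \eqref{eq:layers},
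\[
 \int_{G_u}\phi\ge\frac{|A|}{2n}\cdot\frac\lambda2|B_{r_u}|\ge c\,|A|\,|B_{r_u}|\min\Bigl\{1,\frac{r_u}r\Bigr\}.
\]
We conclude by integrating in $u$ and using \eqref{eq:layers} and \eqref{eq:Th}.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{thm:general}}{1.2}}\label{sec:general}

Throughout this section we assume \eqref{eq:K1}--\eqref{eq:K3}, the set $E$ is closed, $0\in E$, and $\curv_{K,E}\le Mh(R)$ in $B_R$ in the viscosity sense. Constants depend only on $d$, $\lambda$, $\theta$, and $M$.

Fix $x_0\in B_{R/4}\setminus E$ and let $r=\dist(x_0,E)$. Then $0<r\le|x_0|$, so $B_{3r}(x_0)\subset B_R$. Choose a unit vector $e$ with $x_0+re\in E$. For $0<\eps<r/2$, define
\[
 E_\eps=\{x:\dist(x,E)\le\eps\},\qquad\tau(x)=\inf\{t\ge0:x+te\in E_\eps\}\in[0,+\infty].
\]
The sublevel sets $\{\tau\le t\}=E_\eps-[0,t]e$ are closed. We define the \emph{shadow} of $E_\eps$ and the point of impact by
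\[
 A_t=\{x\in B_t(x_0):\tau(x)\le r\}\quad(0<t\le r/2),\qquad p(x)=x+\tau(x)e\quad(x\in A_{r/2}).
\]
Observe that $B_{r/2}(x_0)$ is disjoint from $E_\eps$, and that $A_t=B_t(x_0)$ for $t\le\eps$.

The first lemma is the integrated form of the equation.

\begin{lemma}\label{lem:key}
Let $J$ be an even, integrable Borel function with $0\le J\le K$. For $0<t\le r/2$,
\begin{equation}\label{eq:key}
\begin{aligned}
 \Per_{K-J}(A_t)+\|J\|_{L^1}|A_t|
 &\le Mh(R)|A_t|+2\int_{A_t}T(t-|x-x_0|)\,dx\\
 &\quad+2\int_{A_t}\int_{\R^d}\chi_{E_\eps}(p(x)+z)J(z)\,dz\,dx.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in A_t$. Since $\tau(x)>0$, we have $\dist(p(x),E)=\eps$. Let $\xi\in E$ be a point nearest to $p(x)$. Then $\xi\in B_{2r}(x_0)\subset B_R$, and $B_\eps(p(x))$ touches $E$ from the outside at $\xi$. Also, $\xi+z\in E$ implies $p(x)+z\in E_\eps$. Hence Lemma~\ref{lem:touch}(b) gives
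\begin{equation}\label{eq:pointwise}
 \int_{|z|>\eta}\tilde\chi_{E_\eps}(p(x)+z)K(z)\,dz\le Mh(R)+o(1)
\end{equation}
as $\eta\to0^+$, uniformly in $x\in A_t$.

Let $\zeta(x,y)=1$ if $\tau(y)>\tau(x)$, and $\zeta(x,y)=-1$ otherwise. For $y=x+z$ we have $p(x)+z=y+\tau(x)e$, and this point is not in $E_\eps$ if $\tau(y)>\tau(x)$. Therefore
\[
 \tilde\chi_{E_\eps}(p(x)+z)\ge\zeta(x,x+z).
\]
We use this bound for the part $Q=(K-J)\chi_{\{|z|>\eta\}}$ of the kernel, which is even, non-negative, and integrable. Then \eqref{eq:pointwise} yields
\begin{equation}\label{eq:split}
 \int_{\R^d}\zeta(x,y)Q(y-x)\,dy+\int_{|z|>\eta}\bigl(1-2\chi_{E_\eps}(p(x)+z)\bigr)J(z)\,dz\le Mh(R)+o(1).
\end{equation}

We now integrate over $x\in A_t$. Each chord of $B_{r/2}(x_0)$ parallel to $e$ is disjoint from $E_\eps$, so along it $\tau$ is either infinite or strictly monotone. Thus every level set of $\tau$ in $A_t$ is null, and $\zeta(x,y)=-\zeta(y,x)$ almost everywhere in $A_t\times A_t$. The points $y\in A_t$ therefore contribute zero. If $y\in B_t(x_0)\setminus A_t$, then $\tau(y)>r\ge\tau(x)$, and so $\zeta(x,y)=1$. For $y\notin B_t(x_0)$ we only use $\zeta\ge-1$. It follows that
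\begin{align*}
 \int_{A_t}\int_{\R^d}\zeta(x,y)Q(y-x)\,dy\,dx
 &\ge\Per_Q(A_t)-2\int_{A_t}\int_{\R^d\setminus B_t(x_0)}Q(y-x)\,dy\,dx\\
 &\ge\Per_Q(A_t)-2\int_{A_t}T(t-|x-x_0|)\,dx.
\end{align*}
We insert this into the integral of \eqref{eq:split} and let $\eta\to0^+$, using monotone convergence for $\Per_Q(A_t)$ and dominated convergence for the terms with $J$.
\end{proof}

For $J=0$, inequality \eqref{eq:key} is of the type that drives the density estimate for minimisers in \cite[Theorem 4.1]{CRS}. We use it to show that the shadow is large.

\begin{lemma}\label{lem:shadow}
We have $|A_{r/2}|\ge c_1r^d$, where $c_1>0$ does not depend on $\eps$.
\end{lemma}

\begin{proof}
Let $0<\rho\le r/2$. By Fubini's theorem,
\[
 \frac2\rho\int_{\rho/2}^\rho\int_{A_t}T(t-|x-x_0|)\,dx\,dt\le\frac2\rho|A_\rho|\int_0^\rho T(t)\,dt=2h(\rho)|A_\rho|.
\]
Since $h(R)\le h(\rho)$, Lemma~\ref{lem:key} with $J=0$ provides $t\in(\rho/2,\rho)$ such that
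\begin{equation}\label{eq:cacc}
 \Per_K(A_t)\le(M+4)h(\rho)|A_\rho|.
\end{equation}
Let $c$ be the constant of Lemma~\ref{lem:iso}. Fix an integer $n$ so large that $c2^{n-d}>M+4$ and $\gamma=\theta^n$ satisfies $\gamma^d<|B_1|$. As $h(\rho)=\int_0^1T(\rho v)\,dv$, assumption \eqref{eq:K3} gives $h(\gamma\rho)\ge2^nh(\rho)$.

We claim that $|A_\rho|\le(\gamma\rho)^d$ implies $|A_{\rho/2}|\le(\gamma\rho/2)^d$. If not, then $|A_t|>(\gamma\rho/2)^d$. Since $v\mapsto v^dh(v)$ is non-decreasing, Lemma~\ref{lem:iso} gives
\[
 \Per_K(A_t)\ge c(\gamma\rho/2)^dh(\gamma\rho/2)\ge c2^{n-d}(\gamma\rho)^dh(\rho)>(M+4)h(\rho)|A_\rho|,
\]
contrary to \eqref{eq:cacc}. This proves the claim.

For $\rho\le\eps$ we have $|A_\rho|=|B_1|\rho^d>(\gamma\rho)^d$. Iterating the claim, we see that $|A_{r/2}|\le(\gamma r/2)^d$ is impossible.
\end{proof}

The next lemma finds a width at which the curvature of a slab is much larger than that of a ball of radius $r$.

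\begin{lemma}\label{lem:width}
Suppose that $\delta=\delta_k(R)>0$. For every $N\ge1$ there is $c_2\in(0,\frac12)$, depending only on $N$ and $\theta$, such that $w=c_2\delta r$ satisfies $T(w)\ge Nh(r)$.
\end{lemma}

\begin{proof}
Let $c_2=\theta^{2n}/2$, with an integer $n\ge1$ to be chosen. Since $\delta\le2$, we have $w\le\theta^{2n}r$. By the definition of $\delta$, we have $T(w)/h(w)\ge\delta-w/R\ge\delta/2$. Hence
\[
 \int_0^wT=wh(w)\le\theta^{2n}rT(w).
\]
By monotonicity and \eqref{eq:K3},
\[
 \int_w^{\theta^nr}T\le\theta^nrT(w),\qquad
 \int_{\theta^nr}^rT\le rT(\theta^nr)\le2^{-n}rT(\theta^{2n}r)\le2^{-n}rT(w).
\]
Adding these estimates gives $h(r)\le(\theta^{2n}+\theta^n+2^{-n})T(w)$, and it remains to take $n$ large.
\end{proof}

We now apply Lemma~\ref{lem:key} a second time, with a non-zero $J$.

\begin{lemma}\label{lem:thick}
We have $|E\cap B_{3r}(x_0)|\ge c\,\delta_k(R)\,r^d$.
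\end{lemma}

\begin{proof}
We may assume that $\delta_k(R)>0$. Let $w$ be given by Lemma~\ref{lem:width}, with $N>2$ to be chosen, and set
\[
 I=\{u:w\le r_u\le r\},\qquad\mu=\int_I|B_{r_u}|\,du,\qquad J=\lambda\int_I\chi_{G_u}\,du.
\]
By \eqref{eq:Th}, $\mu$ is finite and
\begin{equation}\label{eq:mu}
 \mu\ge T(w)-2h(r)\ge(N-2)h(r).
\end{equation}
The function $J$ is even, integrable, and vanishes outside $B_r$. By \eqref{eq:layers}, $0\le J\le K$ and $\|J\|_{L^1}\ge\lambda^2\mu$.

Let $z'$ denote the projection of $z$ onto $e^\perp$. (If $d=1$, then $e^\perp$ is a point of unit mass.) We have
\[
 J(z)\le j(z'):=\int_I\chi_{\{|z'|<r_u\}}\,du,\qquad
 \int_{e^\perp}j(z')\,dz'=C\int_Ir_u^{d-1}\,du\le\frac{C\mu}w.
\]
Let $F=E_\eps\cap B_{3r}(x_0)$, and for $y'\in e^\perp$ let $\ell(y')$ be the one-dimensional measure of $F\cap(y'+\R e)$. If $x\in A_{r/2}$ and $|z|<r$, then $p(x)+z\in B_{3r}(x_0)$ and $(p(x)+z)'=x'+z'$. Consequently,
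\[
 \int_{A_{r/2}}\int_{\R^d}\chi_{E_\eps}(p(x)+z)J(z)\,dz\,dx
 \le\int_{B_{r/2}(x_0)}\int_{e^\perp}j(z')\,\ell(x'+z')\,dz'\,dx\le\frac{Cr\mu}w\,|F|.
\]
In polar coordinates, $\int_{B_t(x_0)}T(t-|x-x_0|)\,dx\le|\partial B_1|\,t^dh(t)\le Cr^dh(r)$ for $t=r/2$. Thus \eqref{eq:key} with $t=r/2$ and Lemma~\ref{lem:shadow} give
\[
 \lambda^2c_1\mu r^d\le Cr^dh(r)+\frac{Cr\mu}w\,|F|,
\]
with $C$ independent of $N$. By \eqref{eq:mu}, we can fix $N$ so that the first term on the right is at most half of the left-hand side. Then $|F|\ge cwr^{d-1}=c\,c_2\delta_k(R)r^d$. Since $E$ is closed, $|F|\to|E\cap B_{3r}(x_0)|$ as $\eps\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
As explained in Section~\ref{sec:prelim}, we may replace $E$ by its closure. The balls $B_{3\dist(x,E)}(x)$, $x\in B_{R/4}\setminus E$, cover $B_{R/4}\setminus E$ and lie in $B_R$. By the Vitali covering lemma, there is a countable disjoint subfamily $B_{3\rho_i}(x_i)$ with
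\begin{equation}\label{eq:vitali}
 |B_{R/4}\setminus E|\le C\sum_i\rho_i^d.
\end{equation}
Lemma~\ref{lem:thick} now gives $\delta_k(R)|B_{R/4}\setminus E|\le C|E\cap B_R|$. Since also $\delta_k(R)|B_{R/4}\cap E|\le2|E\cap B_R|$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surface}]
We may assume that $|\partial E\cap B_R|=0$, since otherwise the left-hand side is infinite. After exchanging $E$ with its complement if necessary, we have $|B_{R/4}\setminus\overline E|\ge\frac12|B_{R/4}|$. As $\partial\overline E\subset\partial E$, we may replace $E$ by $\overline E$.

Let $x_0$, $r$, and $e$ be as above. As $\eps\to0^+$, the sets $A_{r/2}$ decrease to $B_{r/2}(x_0)\cap(E-[0,r]e)$. By Lemma~\ref{lem:shadow}, this set has measure at least $c_1r^d$, so its projection onto $e^\perp$ has measure at least $c_1r^{d-1}$. For each of its points $x$, the segment $x+[0,r]e$ starts outside $E$ and meets $E$, so it meets $\partial E\cap B_{3r}(x_0)$. Hence $\mathcal H^{d-1}(\partial E\cap B_{3r}(x_0))\ge c_1r^{d-1}\ge c_1r^d/R$. We sum this over the balls in \eqref{eq:vitali}.
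\end{proof}

\begin{remark}\label{rem:KT}
Suppose, as in \cite{KT}, that $K$ is even and comparable to a profile $k$ which has an integrable tail, is non-increasing on $(0,\bar r)$, and satisfies \eqref{eq:KT}. Let $R<\bar r$. Multiply $k$ by a constant so that $K\le k$, and set both kernels equal to zero for $|z|\ge\bar r$. This changes the curvature by at most $CR^dk(R)$.

For the truncated profile, \eqref{eq:KT} gives $T(\theta r)\ge L^{-1}\theta^{d+b}T(r)$, so \eqref{eq:K3} holds for small $\theta$. It also shows that $h(r)$ is comparable to $r^dk(r)$ for $r<\bar r$, and that $T(r)$ is comparable to $r^dk(r)$ for $r\le\bar r/2$. Hence $\delta_k(R/2)\ge c>0$, and Theorem~\ref{thm:general} in $B_{R/2}$ recovers \cite[Theorem 1.2]{KT}.
\end{remark}

\section{Proof of Theorem \texorpdfstring{\ref{thm:sharp}}{1.3}}\label{sec:sharp}

In this section $K(z)=k(|z|)=|z|^{-d-s}$ and constants depend only on $d$. By scaling, we take $R=1$. With $\omega=|\partial B_1|$, we have $T(r)=\omega r^{-s}/s$ and $h=T/(1-s)$. The formula $\curv_{K,B}=\int_NK$ from the proof of Lemma~\ref{lem:touch} becomes
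\begin{equation}\label{eq:ms}
 \curv_{s,B_r}=m_sT(r),\qquad m_s=\frac1\omega\int_{\partial B_1}(2|v_1|)^{-s}\,d\mathcal H^{d-1}(v).
\end{equation}
By Lemma~\ref{lem:touch}(a), $m_s$ is comparable to $(1-s)^{-1}$. By Hölder's inequality, $m_s^{1/s}$ is non-decreasing in $s$.

For small $s$, we follow the argument of \cite[Section 3]{KT}, which combines the maximal function with a touching ball. We keep the exact coefficient of $1/s$ in each term.

\begin{lemma}\label{lem:small}
There is $s_0=s_0(d)\in(0,\frac12]$ such that Theorem~\ref{thm:sharp}\textup{(a)} holds for $s\le s_0$.
\end{lemma}

\begin{proof}
We may assume that $E$ is closed and $0\in E$. Let $\alpha=\eps_0^d(M+2)^{-d/s}$, with $\eps_0\in(0,1)$ to be chosen. Note that $\alpha\le2^{-1/s}\le s$. Suppose that $|E\cap B_1|\le c_0\alpha$. If $c_0=c_0(d)$ is small, the Hardy--Littlewood maximal inequality provides $x_0\in B_{1/8}\setminus E$ such that
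\[
 |E\cap B_t(x_0)|\le\alpha t^d\qquad\text{for }0<t\le\tfrac12.
\]
Let $\xi\in E$ be a point nearest to $x_0$, and let $r=|\xi-x_0|<\frac18$. Then $\xi\in B_{1/4}$, and $|E\cap B_t(\xi)|\le2^d\alpha t^d$ for $r\le t\le\frac14$. Put $\eta=\alpha^{1/d}r$. We have
\[
 \int_{\eta<|z|<r}\frac{\chi_E(\xi+z)}{|z|^{d+s}}\,dz\le2^d\alpha r^d\eta^{-d-s}=2^d\eta^{-s}.
\]
Summing over dyadic annuli, and using $\alpha\le s$, we also find
\[
 \int_{r\le|z|<1/4}\frac{\chi_E(\xi+z)}{|z|^{d+s}}\,dz\le\frac{C\alpha r^{-s}}{1-2^{-s}}\le C\eta^{-s}.
\]
The ball $B_r(x_0)$ touches $E$ at $\xi$. Since $s\le\frac12$, the error term in Lemma~\ref{lem:touch}(b) is at most $C\eta^{1-s}/r\le C\eta^{-s}$. Therefore
\[
 T(\eta)-2T(\tfrac14)\le M\curv_{s,B_1}+C\eta^{-s}.
\]
We multiply by $s/\omega$ and use $m_s\le m_{1/2}^{2s}$ to get
\[
 (1-Cs)\,\eta^{-s}\le Mm_s+2\cdot4^s\le C^s(M+2).
\]
If $Cs_0\le\frac12$, then $1-Cs\ge\exp(-2Cs)$. Hence $\eta\ge c(M+2)^{-1/s}$, with $c$ independent of $\eps_0$. But $\eta<\alpha^{1/d}=\eps_0(M+2)^{-1/s}$, which is a contradiction if $\eps_0\le c$. So $|E\cap B_1|>c_0\alpha$.
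\end{proof}

The examples rest on the following comparison, which we state for general kernels.

\begin{lemma}\label{lem:wall}
Assume \eqref{eq:K1}. Let $B$ be a ball, $\xi\in\partial B\cap\partial E$, and $w>0$, and suppose that $\curv_{K,E}(\xi)$ exists.
\begin{enumerate}
\item[(a)] If $B_w(\xi)\setminus\overline B\subset E$, then $\curv_{K,E}(\xi)\le-\curv_{K,B}(\xi)+2T(w)$.
\item[(b)] If $B_w(\xi)\cap B\subset E$, then $\curv_{K,E}(\xi)\le\curv_{K,B}(\xi)+2T(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost everywhere, $\tilde\chi_E\le\mp\tilde\chi_B+2\chi_{\R^d\setminus B_w(\xi)}$, with the upper sign in case (a) and the lower sign in case (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) By Lemma~\ref{lem:small}, we may assume that $s\ge s_0$. Let $R'=(M+2)^{-1/s}$. Then $M\curv_{s,B_1}\le CMh(1)\le Ch(R')$. We apply Theorem~\ref{thm:general} in $B_{R'}$, with $\lambda=1$, $\theta=2^{-1/s_0}$, and $\delta_k(R')=1-s$.

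(b) For $s\ge\frac12$ let $\kappa=(2/m_s)^{1/s}$. Then $\kappa\le C(1-s)$, and by \eqref{eq:ms},
\begin{equation}\label{eq:kappa}
 2T(\kappa r)\le\curv_{s,B_{r'}}\qquad\text{for }0<r'\le r.
\end{equation}
Fix $s_1=s_1(d)\in[\frac12,1)$ such that $\kappa\le\frac12$ for $s\ge s_1$. We distinguish three cases. In each of them, the set is translated at the end so that the indicated boundary point $\xi$ moves to the origin.

\emph{Case 1: $s\ge s_1$ and $M\le1$.} Let $D$ be a ball. By Vitali's covering theorem, there are finitely many disjoint balls $B_{\rho_i}(x_i)\subset D$ which cover all of $D$ except a set of measure at most $(1-s)|D|$. Let $U$ be the union of the closed balls $\overline B_{(1-\kappa)\rho_i}(x_i)$. Then
\begin{equation}\label{eq:foam}
 |D\setminus U|\le(1-s+d\kappa)|D|\le C(1-s)|D|.
\end{equation}
Let $E=\R^d\setminus U$. On the boundary of the $i$-th ball of $U$, Lemma~\ref{lem:wall}(a) with $w=\kappa\rho_i$ and \eqref{eq:kappa} give $\curv_{s,E}\le0$.

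We take $D=B_4$, and we may require that $B_1$ is one of the balls $B_{\rho_i}(x_i)$. Then $\xi=(1-\kappa)e_1\in\partial E$ and $|E\cap B_1(\xi)|\le C(1-s)$. This suffices, as $(M+2)^{-d/s}\ge3^{-2d}$.

\emph{Case 2: $s\ge s_1$ and $M>1$.} Let $\rho=(2/M)^{1/s}\le36(M+2)^{-1/s}$. Construct $U$ as above in $D=B_{(1-\kappa)\rho}$, and let $E=B_\rho\setminus U$. As before, $\curv_{s,E}\le0$ on $\partial U$. On $\partial B_\rho$, Lemma~\ref{lem:wall}(b) with $w=\kappa\rho$ and \eqref{eq:kappa} give
\[
 \curv_{s,E}\le2\curv_{s,B_\rho}=M\curv_{s,B_1}.
\]
By \eqref{eq:foam}, $|E|\le C(1-s)\rho^d$, and any $\xi\in\partial E$ will do.

\emph{Case 3: $s<s_1$.} Here $1-s\ge c$, and $m_s\le C_1^s$ for some $C_1=C_1(d)\ge1$. Let $\rho=4C_1(M+2)^{-1/s}$. If $\rho>1$, a half-space has the required properties. Otherwise, let
\begin{equation}\label{eq:ball}
 E=B_\rho\cup(\R^d\setminus\overline B_3).
\end{equation}
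On $\partial B_3$ we have $\curv_{s,E}\le-\curv_{s,B_3}<0$. On $\partial B_\rho$,
\[
 \curv_{s,E}\le\curv_{s,B_\rho}-2T(4)=\frac\omega s\bigl(m_s(4C_1)^{-s}(M+2)-2\cdot4^{-s}\bigr)\le\frac\omega sMm_s=M\curv_{s,B_1}.
\]
Finally, $|E\cap B_1(\xi)|\le|B_\rho|$ for $\xi\in\partial B_\rho$.
\end{proof}

\begin{remark}\label{rem:sharp}
Two variants of these examples were announced in the introduction.

First, let $K$ be even with $\lambda|z|^{-d-s}\le K(z)\le|z|^{-d-s}$ and $s\ge\frac12$. By Lemma~\ref{lem:touch}(a), the analogue of \eqref{eq:kappa} holds with $\kappa=C(d,\lambda)(1-s)$. Case 1 (or a half-space, if $\kappa>\frac12$) then gives $\delta^*(R)\le C(d,\lambda)(1-s)$.

Second, let $s\le\frac12$. The curvature of the set \eqref{eq:ball} is constant on $\partial B_\rho$, depends continuously on $\rho$, and tends to $+\infty$ as $\rho\to0^+$. If $4C_12^{-1/s}\le1$, then the computation in Case 3 with $M=0$ shows that it vanishes for some $\rho\le4C_12^{-1/s}$. For this $\rho$ and $\xi\in\partial B_\rho$, the set is stationary in $B_1(\xi)$ and has volume at most $C2^{-d/s}$ there. If $4C_12^{-1/s}>1$, a half-space satisfies the same bound.
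\end{remark}

\section{Proof of Theorem \texorpdfstring{\ref{thm:converse}}{1.5}}\label{sec:converse}

For a general kernel we cannot rescale, so we replace the packing by a periodic array of cells with slightly curved faces.

\begin{proof}[Proof of Theorem~\ref{thm:converse}\textup{(a)}]
By Lemma~\ref{lem:touch}(a), there is $c_0=c_0(d,\lambda)\in(0,1]$ such that every ball $B$ of radius $r$ satisfies $\curv_{K,B}\ge2c_0h(r)$ on $\partial B$. Fix $w\in(0,R]$ and let
\[
 \beta=\Bigl(\frac{T(w)}{h(w)}\Bigr)^{1/2}+\frac wR\le2\Bigl(\frac{T(w)}{h(w)}+\frac wR\Bigr)^{1/2}.
\]
It is enough to show that $\delta^*(R)\le C\beta$. As a half-space gives $\delta^*(R)\le\frac12$, we may assume that $\beta\le c_0/(2d)$. Put
\[
 \ell=w/\beta,\qquad r=c_0\ell/\beta,\qquad q=d\ell^2/r=d\ell\beta/c_0.
\]
Then $w\le\ell\le R$, $r\ge2d\ell$, and $q\le\ell/2$. Moreover,
\begin{equation}\label{eq:cell}
 c_0h(r)\ge c_0\frac wrh(w)=\beta^2h(w)\ge T(w).
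\end{equation}

Let $P$ be the intersection of the $2d$ balls $B_r(\pm(r-\ell)e_i)$, $1\le i\le d$. Then $P\subset(-\ell,\ell)^d$. Also $P\supset[-\ell+q,\ell-q]^d$, because
\[
 (r-q)^2+(d-1)\ell^2\le r^2-rq+(d-1)\ell^2<r^2.
\]
Let $E=\R^d\setminus(P+(2\ell+w)\Z^d)$. Its boundary is null, and distinct cells are at distance at least $w$ from each other. Each boundary point of a cell lies on the boundary of a ball of radius $r$ containing that cell. By Lemma~\ref{lem:wall}(a) and \eqref{eq:cell}, $\curv_{K,E}\le0$ in $\R^d$ in the viscosity sense.

The proportion of a period cube occupied by $E$ is at most
\[
 1-\Bigl(\frac{2\ell-2q}{2\ell+w}\Bigr)^d\le d\,\frac{w+2q}{2\ell}\le C\beta.
\]
The period is at most $3R$. So, after a translation which puts the origin on $\partial E$, we have $|E\cap B_R|\le C\beta|B_R|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}\textup{(b)}]
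Sufficiency of \eqref{eq:KT} is the result of \cite{KT}; see also Remark~\ref{rem:KT}. Conversely, suppose that $\delta^*(R)\ge\delta_0>0$ for all $R\le R_0$. Constants may now depend on $K$. By part (a), $\delta_k(R_0)>0$. Hence there are $\sigma>0$ and $r_0\in(0,R_0]$ such that
\begin{equation}\label{eq:upper}
 T(r)\ge\sigma h(r)\qquad\text{for }0<r\le r_0.
\end{equation}

We next prove \eqref{eq:K3}. Write $T_K(r)=\int_{|z|>r}K$, so that $\lambda T\le T_K\le T$. Let $\gamma\in(0,\frac14)$ be small and $0<r\le r_0$, and consider
\[
 E=B\cup(\R^d\setminus\overline B_{r/2}),\qquad B=B_{\gamma r}(\gamma re_1).
\]
If $(2\gamma)^d<\delta_0$, then $|E\cap B_{r/2}|<\delta_0|B_{r/2}|$, and so $E$ is not a subsolution. On $\partial B_{r/2}$ we have $\curv_{K,E}\le-\curv_{K,B_{r/2}}\le0$. Thus there is $\xi\in\partial B$ with
\[
 0<\curv_{K,E}(\xi)\le\curv_{K,B}(\xi)-2T_K(r).
\]
On the other hand, Lemma~\ref{lem:touch}(a) with $\eta=\gamma^2r$ and \eqref{eq:upper} give
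\[
 \curv_{K,B}(\xi)\le T_K(\gamma^2r)+C\gamma h(\gamma^2r)\le\Bigl(1+\frac{C\gamma}{\sigma\lambda}\Bigr)T_K(\gamma^2r)\le\frac43T_K(\gamma^2r),
\]
provided that $\gamma$ is small, independently of $r$. Therefore $T_K(\gamma^2r)\ge\frac32T_K(r)$ for all $r\le r_0$. By iteration, $T(\theta r)\ge2T(r)$ for $r\le r_0$, where $\theta=\gamma^{2n}$ and $\lambda(3/2)^n\ge2$.

For $r\le\bar r:=\theta r_0$ we now have
\[
 \tfrac12|B_r|k(r)\le h(r)\le\frac{T(r)}\sigma\le\frac2\sigma\bigl(T(r)-T(r/\theta)\bigr)\le\frac2\sigma|B_{r/\theta}|\,k(r),
\]
so $r^dk(r)$ is comparable to $h(r)$. Since $(rh(r))'=T(r)\ge\sigma h(r)$, the function $r^{1-\sigma}h(r)$ is non-decreasing on $(0,r_0]$. Since $h(\theta r)\ge2h(r)$, we also have $h(r_2)\le2(r_2/r_1)^{-\sigma'}h(r_1)$ for $r_1<r_2\le r_0$, where $\theta^{\sigma'}=\frac12$. Decreasing $\sigma$ and $\sigma'$ below $\frac12$, we obtain \eqref{eq:KT} with $a=-d-1+\sigma$ and $b=-d-\sigma'$.
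\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{thm:stationary}}{1.6}}\label{sec:stationary}

We show that stationary sets are viscosity solutions whose boundary is null. We need three known facts about a set $E$ which is stationary in $\Omega$ and a point $p\in\partial E\cap\Omega$. (In \cite{MSW,WW}, our $s$ is denoted by $2s$.)
\begin{enumerate}
\item[(i)] For every sequence $r_j\to0^+$, a subsequence of $(E-p)/r_j$ converges in $L^1_{\mathrm{loc}}$ to a cone which is stationary in $\R^d$ and non-trivial, meaning that both it and its complement have positive measure. Such a limit is called a tangent cone. This is proved in \cite[Section 6]{MSW} and restated in \cite[Proposition 2.4(i)]{WW}.
\item[(ii)] If some tangent cone at $p$ is a half-space, then $\partial E$ is a smooth hypersurface near $p$. This is \cite[Theorem 1.3(i)]{WW}.
\item[(iii)] If $\partial E$ is a smooth hypersurface near $p$, then $\curv_{s,E}(p)=0$. This follows from the first variation formula \cite[Section 6]{FFMMM}.
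\end{enumerate}

The next lemma is proved by Federer's dimension reduction. It is related to the half-space theorem of \cite{CT}.

\begin{lemma}\label{lem:cone}
If a non-trivial cone is stationary in $\R^d$ and is contained, up to a null set, in $\{x\cdot\nu_0\le0\}$ for some unit vector $\nu_0$, then it is a half-space.
\end{lemma}

\begin{proof}
Suppose not. Among all counterexamples choose one, $\mathcal C$, which is invariant under translations by a linear subspace $V$ of the largest possible dimension. Then $\nu_0\in V^\perp$. Also $\dim V^\perp\ge2$, since a non-trivial cone invariant under a hyperplane is a half-space.

Let $S$ be the unit sphere of $V^\perp$, and let $\Sigma$ be the intersection of $S$ with the support of $\chi_{\mathcal C}$. This set is compact and non-empty. The continuous function $\nu\mapsto\max_{x\in\Sigma}x\cdot\nu$ is non-positive at $\nu_0$ and equals $1$ on $\Sigma$. As $S$ is connected, this function vanishes at some $\nu\in S$. Hence, up to a null set, $\mathcal C$ lies in $\Pi=\{x\cdot\nu\le0\}$, and there is $p\in\Sigma\cap\partial\Pi$. In particular, $p\in\partial\mathcal C$.

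Let $\mathcal C'=\lim(\mathcal C-p)/r_j$ be a tangent cone at $p$. It is non-trivial, stationary, contained in $\Pi$, and invariant under $V$. For each $t\in\R$ and large $j$, the set $(\mathcal C-p)/r_j$ is invariant under $y\mapsto(1+tr_j)y+tp$, so $\mathcal C'$ is also invariant under $\R p$. By the choice of $V$, the cone $\mathcal C'$ is a half-space. Now (ii) and (iii) give
\[
 0=\curv_{s,\mathcal C}(p)=2\int_{\Pi\setminus\mathcal C}\frac{dy}{|y-p|^{d+s}}.
\]
Thus $\mathcal C=\Pi$ up to a null set, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stationary}]
By (i), the Lebesgue density of $E$ at a point of $\partial E\cap B_R$ is neither $0$ nor $1$. Hence $|\partial E\cap B_R|=0$.

Suppose that a ball disjoint from $E$ touches it at $p\in\partial E\cap B_R$. Any tangent cone at $p$ then lies in a half-space whose boundary passes through the origin, so it is a half-space by Lemma~\ref{lem:cone}. By (ii) and (iii), $\curv_{s,E}(p)=0$. Therefore $\curv_{s,E}\le0$ in $B_R$ in the viscosity sense. The same applies to $\R^d\setminus E$, which is also stationary. The result follows from Theorem~\ref{thm:sharp}(a) with $M=0$, applied to both sets.
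\end{proof}

\end{document}
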